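\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob*}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\End}{{\mathcal E}nd}

\begin{document}
\title[Plane rational curves with assigned multiplicities]{On the splitting of the tangent bundle on plane rational curves with assigned multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a plane rational curve of degree $d$ with multiplicities $m_1,\ldots,m_r$ at given points, and with no condition on its other singularities. We study the splitting of the cotangent bundle of the plane on the normalization of $C$. Quintic Cremona transformations define a reduction of the vector $(d,m_1,\ldots,m_r)$, and we show that Ascenzi's bounds hold for the reduced vector, for every rational curve and every position of the points. If the points are generic, such a curve can exist only for $\sum m_i\leq 3d-1$. For $\sum m_i\leq 3d-3$ and in characteristic $0$, we prove that the general curve in each component of the family has the most balanced splitting which the bounds allow. In the last section we settle a conjecture of Gimigliano, Harbourne and Id\`a on exceptional curves for any number of points: it fails as stated, and it holds once the syzygies involved are required not to vanish along a curve.
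\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ground field $k$ is algebraically closed, and its characteristic is arbitrary unless we say otherwise. Let $C\subset\pr2$ be an irreducible rational curve of degree $d$, with normalization $\varphi:\pr1\to\pr2$. Then
$$\varphi^*\Omega_{\pr2}(1)\cong\OO_{\pr1}(-a_C)\oplus\OO_{\pr1}(-b_C),\qquad a_C\leq b_C,\qquad a_C+b_C=d.$$
In the terminology of \cite{GHI}, the pair $(a_C,b_C)$ is the \emph{splitting type} of $C$, the number $\gamma_C=b_C-a_C$ is its \emph{splitting gap}, and $C$ is \emph{balanced} if $\gamma_C\leq1$. The splitting type gives the degrees of the syzygies of a parameterization of $C$, and it enters into the graded Betti numbers of fat points \cite{FHH,GHI1}.

Two results of Ascenzi \cite{As} are the starting point. The first is that a point of multiplicity $m$ on $C$ forces
\begin{equation}\label{Asc}
2m-d\leq\gamma_C\leq|2m-d|.
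\end{equation}
This determines $\gamma_C$ if $2m+1\geq d$, and $C$ is then called \emph{Ascenzi}. The second is that a general rational curve of degree $d$ is balanced.

Gimigliano, Harbourne and Id\`a \cite{GHI} considered curves whose proper transform on the blow up of $r$ generic points is smooth. They found all splitting types for $r\leq7$. For $r=9$ they showed that only finitely many exceptional curves are Ascenzi and that infinitely many are unbalanced, and they asked for the gap for arbitrary $r$ \cite[Problem 2]{GHI}. They also asked which conditions on the singularities of an arbitrary rational curve make it unbalanced \cite[Problem 1]{GHI}. Here the multiplicities cannot decide everything, since nodal curves of the same degree can split differently (see \cite[\S4.2]{BGI}).

Smoothness of the proper transform requires $\sum\binom{m_i}{2}=\binom{d-1}{2}$, so most rational curves with assigned multiplicities have further singular points. We allow these, and study the following question.

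\begin{prob*}\label{prob}
Given points $p_1,\ldots,p_r$, consider the rational plane curves of degree $d$ having multiplicity $m_i$ at each $p_i$. Find bounds for the gap which hold for all of these curves, and find the gap of a general one.
\end{prob*}

We call $(d,m_1,\ldots,m_r)$ the \emph{numerical type} of such a curve with respect to the points $p_i$. Infinitely near points are allowed. After adding points which do not lie on the curve, we always assume $r\geq6$.

\begin{defn*}\label{reddef}
Order the entries of a numerical type so that $m_1\geq\cdots\geq m_r$, and put $e=m_1+\cdots+m_6-2d$. If $d\geq4$ and $e>0$, replace the type by
$$(d-2e,\ m_1-e,\ldots,m_6-e,\ m_7,\ldots,m_r),$$
reorder, and repeat. The vector $(d^*,m_1^*,\ldots,m_r^*)$ at which the process stops is the \emph{reduced type}; we write $m^*=m_1^*$. Let $\epsilon\in\{0,1\}$ have the parity of $d$. The \emph{expected gap} is $\gamma^*=\max(2m^*-d^*,\epsilon)$ if $d^*\geq4$, and $\gamma^*=\epsilon$ if $d^*\leq3$.
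\end{defn*}

Each step is the numerical effect of a Cremona transformation of degree $5$ with six double base points. For points in special position there may be no such transformation. The following theorem, proved in \S\ref{sect3}, nevertheless needs no hypothesis on the points or on the curve.

\begin{thm*}\label{thm1}
Let $C$ be a rational plane curve of numerical type $(d,m_1,\ldots,m_r)$ with respect to arbitrary points $p_1,\ldots,p_r$.
\begin{itemize}
\item[(a)] If $d^*\geq4$, then $\gamma^*\leq\gamma_C\leq|2m^*-d^*|$. In particular, $\gamma_C=\gamma^*$ if in addition $2m^*+1\geq d^*$.
\item[(b)] If $d^*\leq3$, then $C$ is balanced.
\item[(c)] If the proper transform of $C$ on the blow up of the $p_i$ is smooth, then either $\gamma_C=\gamma^*$ or $\gamma_C\leq\sum m_i-3d$.
\end{itemize}
\end{thm*}

For instance, every rational curve of degree $22$ with seven points of multiplicity $8$ has splitting type $(10,12)$, while \eqref{Asc} gives only $8\leq a_C\leq11$. Both bounds in (a) are sharp. See Examples \ref{seven} and \ref{sharp}.

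For generic points, a rational curve of the given type can exist only if $\sum m_i\leq3d-1$ (see \cite{dF} and Lemma \ref{cubiclem}). Our main result, proved in \S\ref{sect4}, extends Ascenzi's theorem on general curves to all but the last two values of this range, for any number of points and any multiplicities.

\begin{thm*}\label{thm2}
Let $p_1,\ldots,p_r$ be generic points, and let $C$ be a general member of any irreducible component of the family of rational plane curves of numerical type $(d,m_1,\ldots,m_r)$. Then $\gamma_C=\gamma^*$ in each of the following cases:
\begin{itemize}
\item[(a)] ${\rm char}(k)=0$ and $\sum_{m_i\geq3}m_i\leq3d-3$;
\item[(b)] the proper transform of $C$ on the blow up of the $p_i$ is smooth.
\end{itemize}
\end{thm*}

Case (b) answers \cite[Problem 2]{GHI}. Case (a) rests on the Grauert--M\"ulich method. That method requires the curves of a component which pass through a general point to form an irreducible family, and we prove this after moving the points $p_i$ onto a smooth cubic.

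Our answer to the second part of Problem \ref{prob} is not quite complete. For generic points in characteristic $0$, what remains is the case where $\sum_{m_i\geq3}m_i$ is $3d-2$ or $3d-1$, the proper transform is singular, and $d^*\geq\max(4,2m^*+2)$. We do not know whether the general curve is then always balanced.

Finally we return to exceptional curves $E$ on the blow up $Y$ of $r$ generic points. Let $L$ be the pullback of a line and let $K$ be the canonical class. The \emph{linear syzygies} of a divisor $A$ are the elements of the kernel of
$$\mu_A:H^0(A)\otimes H^0(L)\to H^0(A+L),$$
and ${\rm le}(A)$ is the dimension of this kernel. Conjecture 2 of \cite{GHI} states that $a_E$ is the minimum of $A\cdot E$ over all $A$ satisfying
\begin{equation}\label{cond}
-K\cdot A=2,\qquad h^1(A)=0,\qquad {\rm le}(A)=1.
\end{equation}

\begin{thm*}\label{thm3}
Let $\cA$ be the set of classes on $Y$ which satisfy \eqref{cond} and whose linear syzygy does not vanish along any curve of $Y$.
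\begin{itemize}
\item[(a)] Every exceptional curve $E\subset Y$ has $a_E=\min\{A\cdot E\mid A\in\cA\}$.
\item[(b)] For $r\geq13$ there are a balanced exceptional curve $E$ and a class $A$ satisfying \eqref{cond} with $A\cdot E<a_E$.
\end{itemize}
\end{thm*}

In Section \ref{sect2} we show that the pullback of the cotangent bundle is invariant, up to a twist, under quintic transformations, and we identify $\cA$ with one orbit of the group which they generate. In Section \ref{sect3} we specialize the classes in $\cA$ to arbitrary blow ups and obtain Theorem \ref{thm1}. Section \ref{sect4} treats general curves, and Section \ref{appls} contains the application to exceptional curves.

\section{Quintic transformations and linear syzygies}\label{sect2}

\subsection{Blow ups and the cotangent bundle}\label{notation}

Enlarging $k$ affects none of our statements, so we take it to be uncountable. Points are \emph{generic} if their affine coordinates are algebraically independent over the prime field.

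By $\pi:X\to\pr2$ we denote a sequence of $r$ blow ups at arbitrary points $p_i$, and by $E_i$ the total transform of the $i$th exceptional curve. The letter $Y$ is reserved for the blow up at generic points. We identify all the divisor class groups with the lattice $\Lambda$ having basis $L,E_1,\ldots,E_r$, so $K=-3L+\sum E_i$. The surfaces $X$ are the fibers of a smooth projective family over a geometrically irreducible variety defined over the prime field, and $Y$ is a geometric generic fiber. We may therefore use semicontinuity to pass from $Y$ to any $X$.

The \emph{degree} of $F\in\Lambda$ is $\deg F=F\cdot L$, and $\chi(F)=1+(F^2-K\cdot F)/2$. If $\deg F\geq-2$, then $h^2(F)=0$ and hence $h^0(F)\geq\chi(F)$.

Put $V=\pi^*\Omega_{\pr2}(1)$. Then $\det V=\OO_X(-L)$ and $V^*\cong V(L)$. As on $\pr2$, we have
\begin{equation}\label{rigid}
h^0(\End V)=1,\qquad h^1(\End V)=h^2(\End V)=0.
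\end{equation}
For $A\in\Lambda$ we set
$$G_A=L-2A,\qquad c(A)=c_2(V(A))=A^2-A\cdot L+1=(G_A^2+3)/4.$$
The Euler sequence gives $H^0(V(A))=\ker\mu_A$ and
\begin{equation}\label{chiV}
\chi(V(A))=c(A)-K\cdot A-1.
\end{equation}
Since $H^0(\Omega_{\pr2}(j))=0$ for $j\leq1$, the bundle $V(A)$ has no sections unless $\deg A\geq1$. If a section of $V(A)$ has a finite zero scheme $Z$, then $Z$ has length $c(A)$ and there is an exact sequence
\begin{equation}\label{koszul}
0\to\OO_X\to V(A)\to\II_Z(-G_A)\to0.
\end{equation}
For example, the section of $T_{\pr2}(-1)$ which vanishes at $p_i$ gives on $Y$ the exact sequence
\begin{equation}\label{basic}
0\to\OO_Y(E_i-L)\to V\to\OO_Y(-E_i)\to0.
\end{equation}
We write $G_i=G_{L-E_i}=2E_i-L$.

\subsection{The group generated by the quintic transformations}

For a set $I$ of six indices let
$$\alpha_I=2L-\sum_{i\in I}E_i,\qquad s_I(F)=F+(F\cdot\alpha_I)\alpha_I.$$
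Let $\Gamma$ be the group generated by the reflections $s_I$ and the permutations of the $E_i$. The steps in Definition \ref{reddef} are applications of these generators. The group $\Gamma$ is a subgroup of the Weyl group of $Y$, so it preserves $K$ and the intersection form. By Nagata \cite{N}, for each $w\in\Gamma$ there is a morphism $\pi_w:Y\to\pr2$, again a blow up at generic points in suitable coordinates, whose associated basis is $wL,wE_1,\ldots,wE_r$. In particular $wL$ is nef on $Y$. We put $V_w=\pi_w^*\Omega_{\pr2}(1)$.

Since $s_IL=L+2\alpha_I$, we have $wL\equiv L$ modulo $2\Lambda$ for all $w\in\Gamma$. Thus the rule $G_{w*A}=wG_A$ defines a second action $A\mapsto w*A$ of $\Gamma$ on $\Lambda$. It preserves $c(A)$, and
$$s_I*A=A+(A\cdot\alpha_I-1)\alpha_I,\qquad w*(A-N)=w*A-wN.$$

\begin{lem}\label{quintic}
On $Y$ we have $V_w(wA)\cong V(w*A)$ for all $w\in\Gamma$ and $A\in\Lambda$.
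\end{lem}

\begin{proof}
The claim is that $V_w((wL-L)/2)\cong V$. By induction on the length of a word in the generators, it is enough to take $w=s_I$. Choose $i\in I$. Then $wL=L+2\alpha_I$ and $wE_i=E_i+\alpha_I$, so the sequence \eqref{basic} for $\pi_w$, twisted by $\alpha_I$, reads
$$0\to\OO_Y(E_i-L)\to V_w(\alpha_I)\to\OO_Y(-E_i)\to0.$$
By \eqref{rigid}, neither this sequence nor \eqref{basic} splits. Both are classified by $H^1(G_i)$, which has dimension $1$ because $\chi(G_i)=-1$ and $\deg G_i=-1$. Hence the middle terms are isomorphic.
\end{proof}

On a cubic surface this isomorphism is also an instance of the fact that an exceptional bundle on a Del Pezzo surface is determined by its rank and Chern classes \cite{Go}.

We will need two positivity properties which $\Gamma$ preserves.

\begin{lem}\label{pos}
Let $w\in\Gamma$.
\begin{itemize}
\item[(a)] If $\chi(F)>0$ and $\deg F\geq0$, then $wF$ is effective on $Y$. In particular $\deg wF\geq0$.
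\item[(b)] If $c(A)\geq0$ and $\deg A\geq1$, then $\deg(w*A)\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The class $F$ is effective on $Y$, so $\deg wF=F\cdot w^{-1}L\geq0$. Moreover $\chi(wF)=\chi(F)>0$.

(b) We may take $w=s_I$. Write $A=aL-\sum n_iE_i$ and $S=\sum_{i\in I}n_i$. Then $\sum n_i^2\leq a^2-a+1$ and $\deg(s_I*A)=5a-2-2S$. Suppose that $2S\geq5a-2$. The Cauchy--Schwarz inequality gives $(5a-2)^2\leq24(a^2-a+1)$, that is, $a^2+4a\leq20$. So $a$ is $1$ or $2$. For these values $2S\leq2\sum n_i^2\leq2(a^2-a+1)<5a-2$, a contradiction.
\end{proof}

The next inequality plays for $\Gamma$ the role which Noether's inequality plays for quadratic transformations.

\begin{lem}\label{noether}
If $j\geq6$ and $M\geq n_1\geq\cdots\geq n_j\geq0$, then
$$\sum n_i^2\leq M(n_1+\cdots+n_6)+n_6\Big(\sum n_i-6M\Big).$$
\end{lem}

\begin{proof}
Add the inequalities $n_i^2\leq(M+n_6)n_i-Mn_6$ for $i\leq6$ and $n_i^2\leq n_6n_i$ for $i>6$.
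\end{proof}

\subsection{Splitting classes}

\begin{defn}
A class $A$ is a \emph{splitting class on $X$} if $V(A)$ has a nowhere vanishing section and $H^i(X,-G_A)=0$ for all $i$. We denote by $\cA$ the set of splitting classes on $Y$.
\end{defn}

We will see in Lemma \ref{samedef} that this is the set in Theorem \ref{thm3}. By \eqref{koszul}, $A$ is a splitting class if and only if $h^0(V(A))=1$, $h^1(V(A))=h^2(V(A))=0$, and the section vanishes nowhere. These conditions are open in families, so \emph{a splitting class on any $X$ belongs to $\cA$}. By \eqref{chiV}, each $A\in\cA$ satisfies
\begin{equation}\label{numA}
\deg A\geq1,\qquad c(A)=0,\qquad -K\cdot A=2,\qquad G_A^2=-3,\qquad K\cdot G_A=1.
\end{equation}
The following criterion is a case of Mukai's lemma on subsheaves of rigid sheaves \cite{Mu}.

\begin{lem}\label{mukai}
Let $\OO_X(-A)\subset V$ be a saturated subsheaf. If neither $-G_A$ nor $K-G_A$ is effective on $X$, then $A\in\cA$.
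\end{lem}

\begin{proof}
The quotient of $V$ by the subsheaf is ${\mathcal Q}=\II_Z(A-L)$ with $Z$ finite. Twisting \eqref{koszul} by $K$ shows that $H^0(V(A+K))=0$. This space contains ${\rm Hom}(V,{\mathcal Q}(K))$, so ${\rm Ext}^2({\mathcal Q},V)=0$ by Serre duality. The exact sequence
$${\rm Ext}^1(V,V)\to H^1(V(A))\to{\rm Ext}^2({\mathcal Q},V)$$
and \eqref{rigid} give $H^1(V(A))=0$, hence $H^1(\II_Z(-G_A))=0$. As $H^0(-G_A)=0$, it follows that $Z$ is empty and $H^1(-G_A)=0$. Finally $H^2(-G_A)=0$ because $-G_A$ has positive degree. Thus $A$ is a splitting class on $X$.
\end{proof}

\begin{prop}\label{orbit}
\begin{itemize}
\item[(a)] We have $\cA=\Gamma*(L-E_1)$. Each $A\in\cA$ has the form $L-E_i+\sum c_I\alpha_I$ with all $c_I\geq0$.
\item[(b)] Each $H\in\Gamma L$ has the form $L+\sum c_I\alpha_I$ with all $c_I\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The class $L-2E_1$ has no cohomology, so $L-E_1\in\cA$ by \eqref{basic}. By Lemma \ref{quintic}, $\cA$ is stable under $A\mapsto w*A$.

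Now let $A=aL-\sum n_iE_i\in\cA$, with $n_1\geq\cdots\geq n_r$. Since $V$ is trivial on $E_i$ and $V(A)|_{E_i}$ has a nonzero section, $n_i\geq0$. By \eqref{numA},
$$\sum n_i=3a-2,\qquad\sum n_i^2=a^2-a+1.$$
If $a=1$, then $A=L-E_1$. Let $a\geq2$. If $A-L+E_1$ were effective, \eqref{basic} would give a nonzero section of $V(A)$ vanishing along a curve. There is no such section, so
$$0\geq\chi(A-L+E_1)=n_1-(a-1)/2.$$
Hence Lemma \ref{noether} applies with $M=(3a-2)/6$, and it gives
$$n_1+\cdots+n_6\geq\frac{6(a^2-a+1)}{3a-2}>2a-1.$$
So $A\cdot\alpha_I\leq0$ for $I=\{1,\ldots,6\}$, and $A=s_I*A+c\alpha_I$ with $c\geq1$. Since $s_I*A\in\cA$ has smaller degree, we conclude by induction.

(b) Let $H=wL=hL-\sum l_iE_i$, with $l_1\geq\cdots\geq l_r\geq0$. Then $\sum l_i=3h-3$ and $\sum l_i^2=h^2-1$. Moreover
$$h-2l_1=-L\cdot w^{-1}G_1=2\deg(w^{-1}*(L-E_1))-1\geq1.$$
If $h=1$, then $H=L$. Otherwise Lemma \ref{noether} with $M=(h-1)/2$ gives $l_1+\cdots+l_6\geq2h+2$. So $H=s_IH+c\alpha_I$ with $c>0$, and again we conclude by induction.
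\end{proof}

We say that $F\in\Lambda\otimes{\bf Q}$ is \emph{dominant} if $F\cdot\alpha_I\geq0$ for all $I$. A reduced type with $d^*\geq4$ is dominant. Proposition \ref{orbit} has the following immediate consequence.

\begin{cor}\label{dominant}
If $F=dL-\sum m_iE_i$ is dominant, then $F\cdot H\geq d$ for all $H\in\Gamma L$, and $F\cdot G_A\leq2\max_im_i-d$ for all $A\in\cA$.
\end{cor}

\section{Rational plane curves with arbitrary singularities}\label{sect3}

In this section $X$ is an arbitrary blow up. For a rational curve $D\subset X$ we write $\gamma_D$ for the gap of $V$ on the normalization of $D$. If a line subbundle of this rank $2$ bundle has degree $u$ and the quotient has degree $v$, then
\begin{equation}\label{ext}
u-v\leq\gamma_D\leq|u-v|.
\end{equation}
Indeed, the larger summand has degree at least $u$ and at most $\max(u,v)$.

\subsection{Bounds coming from splitting classes}

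For $A=L-E_i$ the inequalities in the next proposition are those of \eqref{Asc}. The lower bound is in essence \cite[Proposition 3.1.1]{GHI}. The difficulty in the upper bound is that $A$ need not remain a splitting class on $X$.

\begin{prop}\label{bounds}
Let $D\subset X$ be a smooth rational curve of degree $d$, and let $A\in\cA$ satisfy $2\deg A\leq d$. Then
$$G_A\cdot D\leq\gamma_D\leq|G_A\cdot D|.$$
\end{prop}

\begin{proof}
Put $G=G_A$. By semicontinuity, $V(A)$ has a nonzero section $s$ on $X$. Let $N$ be the divisorial part of its zero scheme. Then $s$ comes from a section of $V(A-N)$ with a finite zero scheme $Z$, of length $c=c(A-N)\geq0$, and $\deg(A-N)\geq1$. In particular $\deg N<d$, so $D$ is not a component of $N$. Thus $s|_D$ is nonzero and has $z\leq N\cdot D+c$ zeros, counted with multiplicity. It spans a subbundle of $V|_D$ of degree $z-A\cdot D$, and \eqref{ext} gives
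\begin{equation}\label{withzeros}
G\cdot D+2z\leq\gamma_D\leq|G\cdot D+2z|.
\end{equation}
This proves the lower bound. If $N=0$, then $c=c(A)=0$ and $z=0$, and the upper bound follows too.

Assume $N\neq0$. We claim that $\chi(N)\leq0$. Suppose not, and choose $w\in\Gamma$ with $w*A=L-E_1$. By Lemma \ref{pos}(a), $wN$ is effective on $Y$. By Lemma \ref{pos}(b), $w*(A-N)=L-E_1-wN$ has positive degree. Hence $wN=\sum k_iE_i$ with all $k_i\geq0$, and
$$0\leq c=c(L-E_1-wN)=1-(1+k_1)^2-\sum_{i>1}k_i^2.$$
This forces $N=0$, and the claim is proved.

Let $F=-G-N$. From the sequence
$$0\to\OO_X(N)\to V(A)\to\II_Z(F)\to0$$
and $\chi(V(A))=1$ we obtain $\chi(F)=1+c-\chi(N)\geq c+1$. Since $F=A+(A-N)-L$, we have $1\leq\deg F\leq2\deg A-1<d$. Therefore $h^0(F)\geq c+1$ and $h^0(F-D)=0$. Restricting to $D$ gives $F\cdot D\geq c$, so
$$z\leq N\cdot D+c\leq-G\cdot D.$$
It follows that $G\cdot D\leq G\cdot D+2z\leq-G\cdot D$, and \eqref{withzeros} gives the upper bound.
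\end{proof}

We next show that the best class $A$ for a given type can be chosen of small enough degree.

\begin{lem}\label{best}
Let $D=dL-\sum m_iE_i$ have a reduced type with $d^*\geq4$. Then $G_A\cdot D\leq2m^*-d^*$ for all $A\in\cA$, and equality holds for some $A\in\cA$ with $2\deg A\leq d$.
\end{lem}

\begin{proof}
Let $F=wD$, with $w\in\Gamma$, be the class of the reduced type. It is dominant, so the inequality follows from Corollary \ref{dominant}. The condition $2\deg A\leq d$ says that $(D+G_A)\cdot L>0$. After applying $w$, it is therefore enough to prove the following: for each $H\in\Gamma L$ there is a $G\in\Gamma G_1$ with
$$G\cdot F=2m^*-d^*\qquad\text{and}\qquad(F+G)\cdot H>0.$$
Let $j$ be the number of indices $i$ with $m_i^*=m^*$. The classes $G_1,\ldots,G_j$ satisfy the first condition. Note that $G_i\cdot\alpha_I$ is $0$ if $i\in I$ and $-2$ otherwise.

\emph{Case 1: $d^*>3m^*$ or $j=1$.} We claim that $F\cdot\alpha_I\geq2$ whenever $1\notin I$. This is clear if $d^*>3m^*$. If $j=1$, replacing any $i\in I$ by $1$ shows that $F\cdot\alpha_I\geq m^*-m_i^*\geq1$. The value $1$ would force $m_i^*=m^*-1$ for all $i\in I$, and then $F\cdot\alpha_I$ would be even. So the claim holds and $F+G_1$ is dominant. Corollary \ref{dominant} gives $(F+G_1)\cdot H\geq d^*-1>0$.

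\emph{Case 2: $2\leq j\leq6$.} If $I$ omits $u$ of the indices $1,\ldots,j$, we can exchange $u$ elements of $I$ greater than $j$ for the omitted ones. This shows that $F\cdot\alpha_I\geq u\geq2u/j$. Hence $F+(G_1+\cdots+G_j)/j$ is dominant, and $(F+G_i)\cdot H>0$ for some $i\leq j$.

\emph{Case 3: $j\geq7$ and $d^*\leq3m^*$.} Since $F$ is dominant, $d^*=3m^*$. Put $\delta=3L-E_1-\cdots-E_j$. Then $F-\delta$ is dominant of positive degree, so it suffices to find $G$ satisfying the first condition and $(\delta+G)\cdot H>0$. The generators of $\Gamma$ which involve only the first $j$ indices fix $F$ and $\delta$, so we may move $H$ by the subgroup they generate. We may thus assume that $H=hL-\sum l_iE_i$ has $l_1\geq\cdots\geq l_j\geq0$ and $l_1+\cdots+l_6\leq2h$. Put
$$\kappa=\delta\cdot H=3+\sum_{i>j}l_i,\qquad g=-G_1\cdot H=h-2l_1.$$
We show that $g<\kappa$, so that $G=G_1$ works. Lemma \ref{noether} with $M=l_1$ gives
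$$h^2-\sum_{i\leq j}l_i^2\geq g(h-3l_6)+\kappa l_6.$$
Here $h\geq3l_6$. If $g\geq\kappa$, the right side is at least $\kappa(h-2l_6)\geq\kappa g\geq\kappa^2$. But the left side is $1+\sum_{i>j}l_i^2\leq1+(\kappa-3)^2<\kappa^2$.
\end{proof}

\subsection{Nilpotent endomorphisms and the second adjoint}

Now we go in the other direction, and produce a splitting class from an unbalanced curve.

\begin{prop}\label{nilp}
Let $D\subset X$ be a smooth rational curve with $\gamma_D\geq2$. Assume that $|2K+D|$ is empty or that $\gamma_D>K\cdot D$. Then $\gamma_D\leq G_A\cdot D$ for some $A\in\cA$, and $\deg wD\geq4$ for all $w\in\Gamma$.
\end{prop}

\begin{proof}
Write $V|_D=\OO(-a)\oplus\OO(-b)$ and $\gamma=b-a=\gamma_D$. By \eqref{rigid} and duality, $(\End V)(K)$ has $h^0=h^1=0$. Restriction to $D$ is therefore an isomorphism
$$\Phi:={\rm Hom}(V,V(K+D))\ \cong\ {\rm Hom}(\OO(-b),\OO(-a-2)),$$
and $\dim\Phi=\gamma-1$.

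We first show that every $\phi\in\Phi$ is nilpotent. Its trace lies in $H^0(K+D)=0$. Let $t$ be a local equation of $D$, and take a local frame of $V$ which is adapted to the splitting along $D$. Then
$$\phi=\begin{pmatrix}tx&y\\ tz&-tx\end{pmatrix},\qquad\det\phi=-t(tx^2+yz).$$
So $\det\phi$ is the product of the equation of $D$ with a section $q\in H^0(2K+D)$. Under the first hypothesis, $q=0$. Under the second, and for $\phi\neq0$, the restriction $q|_D$ vanishes on the divisor of $\phi|_D$, which has degree $\gamma-2>K\cdot D-2=(2K+D)\cdot D$. Thus $q|_D=0$, and $q=0$ because $H^0(2K)=0$.

Fix $\phi\neq0$. Its kernel is a saturated subsheaf $\OO_X(-A)\subset V$, with quotient $\II_Z(A-L)$. Put $G=G_A$. Over the function field choose a basis in which $\phi=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $\psi\in\Phi$ we have $\psi_{21}=\det\psi-\det(\phi+\psi)=0$, so the nilpotent matrix $\psi$ is a multiple of $\phi$. Hence $\psi$ factors as
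$$V\to\II_Z(A-L)\to\OO_X(K+D-A)\to V(K+D).$$
This gives a linear map $\Phi\to H^0(K+D+G)$ whose composition with restriction to $D$ is injective. So $K+D+G$ is effective and $\gamma-1\leq h^0(\OO_D(K+D+G))$, that is, $\gamma\leq G\cdot D$.

Since $K+D$ is not effective, neither is $-G$. Suppose $K-G$ were effective. Then $2K+D$ would be effective, so we would be under the second hypothesis. In that case $(K-G)\cdot D<0$, so $K-G-D$ would be effective, and hence so would $2K$. This is absurd. Lemma \ref{mukai} now shows that $A\in\cA$.

Finally, \eqref{numA} gives $\chi(K+D+G)=G\cdot D-1>0$. By Lemma \ref{pos},
$$0\leq\deg w(K+D+G)=\deg wD-2-2\deg(w*A)\leq\deg wD-4.\qedhere$$
\end{proof}

The system $|2K+D|$ was studied by Kumar and Murthy \cite{KM}, and the next proof uses minimal models of the pair $(X,D)$ in their manner.

\begin{lem}\label{second}
Let $D\subset X$ be a smooth rational curve such that $2K+D$ is effective. Then $\deg wD\geq6$ for all $w\in\Gamma$.
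\end{lem}

\begin{proof}
Since $2K$ is not effective, $0\leq(2K+D)\cdot D=-4-D^2$. Contract, as long as possible, exceptional curves whose intersection number with the image of $D$ is at most $1$. At each stage the image of $D$ is smooth and $2K+D$ is still effective. We arrive at $\rho:X\to X'$ and a curve $D'\subset X'$ with $n=-(D')^2\geq4$. Writing $K'=K_{X'}$, we have
$$2K+D=\rho^*(2K'+D')+\sum c_iF_i,$$
where $c_i\in\{1,2\}$ and the $F_i$ are the total transforms of the contracted curves. Each $F_i$ is effective with $\chi(F_i)=1$.

The class $P=K'+(1-2/n)D'$ has an effective multiple, and $P\cdot D'=0$. An irreducible curve $E$ with $P\cdot E<0$ would have $E^2<0$ and $K'\cdot E<0$. It would thus be exceptional, with $E\cdot D'<n/(n-2)\leq2$, which is excluded. So $P$ is nef, and $0\leq P^2=(K')^2+(n-2)^2/n$. Consequently
$$\chi(2K'+D')=(K')^2+n-2>0.$$
Thus $2K+D$ is a sum of effective classes with positive Euler characteristic, and Lemma \ref{pos}(a) gives $\deg w(2K+D)\geq0$.
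\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Blow up the $p_i$, and then further points until the proper transform $D$ of $C$ is smooth. The group $\Gamma$ and the set $\cA$ for the first $r$ points are contained in those for the larger set of points, and they do not involve the new exceptional classes.

(a) Lemma \ref{best}, applied to the first $r$ points, gives an $A\in\cA$ with $2\deg A\leq d$ and $G_A\cdot D=2m^*-d^*$. Now use Proposition \ref{bounds} and the fact that $\gamma_C$ has the parity of $d$.

(b) We have $\deg wD=d^*\leq3$ for some $w\in\Gamma$. By Lemma \ref{second}, $|2K+D|$ is empty. By Proposition \ref{nilp}, $\gamma_C\leq1$.

(c) Here no further points are needed, and $K\cdot D=\sum m_i-3d$. By (a) and (b), $\gamma_C\geq\gamma^*$, with equality if $C$ is balanced. Assume $\gamma_C\geq2$ and $\gamma_C>K\cdot D$. Then Proposition \ref{nilp} and Lemma \ref{best} give $d^*\geq4$ and $\gamma_C\leq G_A\cdot D\leq2m^*-d^*\leq\gamma^*$.
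\end{proof}

\begin{example}\label{seven}
Consider a rational curve of degree $d$ with seven points of multiplicity $m$, where $d<3m$ and $5d-12m\geq4$. One step gives the reduced type
$$(5d-12m,\ m,\ 2d-5m,\ldots,2d-5m),$$
so $14m-5d\leq\gamma_C\leq|14m-5d|$. For $(d,m)=(8,3)$ we recover the splitting type $(3,5)$ found in \cite{FHH}. For $(d,m)=(22,8)$ the splitting type is $(10,12)$, and for $(d,m)=(17,6)$ it is $(8,9)$. This holds wherever the seven points lie and whatever the remaining singularities are. For $(d,m)=(20,7)$ the gap is $0$ or $2$, and Theorem \ref{thm2}(a) says that the general curve has gap $0$ when the points are generic and ${\rm char}(k)=0$.
\end{example}

\begin{example}\label{sharp}
Let the $p_i$ be generic, let $m_1\geq2$ be the largest multiplicity, and assume $d>2\sum m_i$. The type is then reduced, and Theorem \ref{thm1}(a) allows $m_1\leq a_C\leq d/2$. We show that each integer $a$ in this range occurs.

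Take general binary forms $\ell_0,\ell_1,\ell_2$ of degree $a$. For $x\in\pr2$ the form $\ell(x)=\sum\ell_jx_j$ is nonzero, and $\prod_i\ell(p_i)$ has simple zeros. Mark $m_i$ of the zeros of $\ell(p_i)$. Let ${\mathcal K}\subset\OO_{\pr1}(d)^{\oplus3}$ be the sheaf of triples $\varphi$ with $\sum\ell_j\varphi_j=0$ whose values at the marked zeros of $\ell(p_i)$ are proportional to $p_i$. It has rank $2$, and its summands have degree at least $d-a-\sum m_i\geq1$. So the values of a section at two unmarked points can be prescribed independently.

A general section defines a morphism $\varphi:\pr1\to\pr2$ of degree $d$, whose fiber over $x$ is a subscheme of the zeros of $\ell(x)$. It follows that $\varphi$ is birational onto its image and that the image has multiplicity $m_i$ at $p_i$. The syzygy $(\ell_0,\ell_1,\ell_2)$ vanishes nowhere, so the splitting type is $(a,d-a)$. By Lemma \ref{quintic}, the same gaps occur for every type in the $\Gamma$-orbit of the given one.
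\end{example}

\section{General rational curves with assigned generic multiple points}\label{sect4}

\subsection{Specialization to a cubic}

Choose distinct points $p_1,\ldots,p_r$ on a smooth cubic, let $X_0$ be the blow up at these points, and let $Q\in|-K|$ be the proper transform of the cubic. We take the points very general on the cubic, so that the restriction map ${\rm Pic}(X_0)\to{\rm Pic}(Q)$ is injective. In particular, \emph{every curve on $X_0$ meets $Q$}.

Lift the coordinates of the $p_i$ to algebraically independent elements of $k[[t]]$. Blowing up the resulting sections gives a family over $k[[t]]$ with special fiber $X_0$ and geometric generic fiber $Y$. After a finite base change, a rational curve on $Y$ has a limit on $X_0$. This is an effective divisor of the same class, and all of its components are rational \cite[II.2]{Ko}. The following argument is that of de Fernex \cite[Proposition 2.4]{dF}; it is valid in every characteristic.

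\begin{lem}\label{cubiclem}
Every irreducible rational curve $D$ on $X_0$ or on $Y$ has $-K\cdot D\geq1$.
\end{lem}

\begin{proof}
On $X_0$, the curve $D$ differs from $Q$ and meets it. On $Y$, apply this to the components of the limit of $D$.
\end{proof}

From here until the proof of Theorem \ref{thm2} we assume ${\rm char}(k)=0$. Let ${\mathcal R}(X,\beta)\subset|\beta|$ be the family of irreducible rational curves of class $\beta$ on $X$. We recall some deformation theory from \cite[II.1, II.3]{Ko}. Every component of the space of morphisms $f:\pr1\to X$ of class $\beta$ has dimension at least $-K\cdot\beta+2$. If the images of its members cover a dense subset of $X$, then its general member is \emph{free}, that is, $f^*T_X$ is globally generated. At a free morphism the space is smooth of dimension $-K\cdot\beta+2$. In view of Lemma \ref{cubiclem}, we obtain:
\begin{equation}\label{dim}
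\text{each component of ${\mathcal R}(Y,\beta)$ or ${\mathcal R}(X_0,\beta)$ has dimension $-K\cdot\beta-1$.}
\end{equation}

\begin{lem}\label{special}
Let $\deg\beta>0$ and let $M$ be a component of ${\mathcal R}(Y,\beta)$. There is a component $M_0$ of ${\mathcal R}(X_0,\beta)$ such that the gap of a general member of $M$ is at most the gap of a general member of $M_0$.
\end{lem}

\begin{proof}
After a finite base change, $M$ is defined over $k((t))$. Take its closure in the projective space over $k[[t]]$ of plane curves of degree $\deg\beta$. The special fiber has dimension $-K\cdot\beta-1$, and it consists of divisors in $|\beta|$ on $X_0$ with rational components.

By \eqref{dim}, the divisors $\sum c_jD_j$ whose components are rational and lie in given classes depend on at most $\sum(-K\cdot D_j-1)$ parameters. By Lemma \ref{cubiclem}, this number is less than $-K\cdot\beta-1$ unless the divisor is integral. So each component of the special fiber is the closure of a component $M_0$ of ${\mathcal R}(X_0,\beta)$.

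A general $D_0\in M_0$ is thus the limit of a member of $M$. Since $D_0$ is integral, the limit as a stable map has an irreducible domain. In other words, after a base change the two curves can be parameterized simultaneously. The claim now follows from upper semicontinuity of the gap.
\end{proof}

\subsection{Curves through a general point}

Let $M_0$ be a component of ${\mathcal R}(X_0,\beta)$, where $-K\cdot\beta\geq3$. Let $T$ be an irreducible open subset of the space of morphisms $\pr1\to X_0$ which consists of free birational parameterizations of members of $M_0$. Put $U=T\times\pr1$. The evaluation map $e:U\to X_0$ is smooth. The use of the Stein factorization of such a map is familiar from the study of rational curves on Fano varieties (see \cite{LT}). In our situation $-K$ need not be nef, and we use the elliptic curve $Q$ instead.

\begin{prop}\label{connected}
The general fiber of $e$ is irreducible.
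\end{prop}

\begin{proof}
Let $\nu:X'\to X_0$ be the normalization of $X_0$ in the algebraic closure of $k(X_0)$ in $k(U)$. We must show that $n=\deg\nu$ is $1$. Choose a resolution $\rho:S\to X'$ such that, with $g=\nu\rho$, the reduced curve $B=g^{-1}(Q)$ has simple normal crossings. Let $R\sim K_S-g^*K$ be the ramification divisor of $g$. It contains every curve contracted by $g$.

The rational map $U\dashrightarrow S$ is defined outside a set of codimension $2$, so after shrinking $T$ it is a morphism. Since $e$ is smooth, $g$ is \'etale at each point of its image. Hence the images $D'\subset S$ of the curves $\{f\}\times\pr1$ are disjoint from $R$. By \eqref{dim} they form a family of dimension at least $2$, so two general points of $S$ lie on one of them. It follows that $S$ is rational and that $(D')^2>0$. Since $R\cdot D'=0$, the Hodge index theorem shows that $|R|$ has no moving part, so $h^0(R)=1$. Now $R\sim K_S+g^*Q$, and therefore
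$$h^1(\OO_B)=h^0(\omega_B)=h^0(K_S+B)\leq h^0(R)=1.$$

The number $h^1(\OO_B)$ is the sum of the genera of the components of $B$ and of the first Betti number of its dual graph. A component which dominates $Q$ has positive genus. So there is exactly one such component $Q'$, its genus is $1$, and the dual graph of $B$ has no cycles.

The other components of $B$ are contracted by $g$, so they miss $D'$. As $g^*Q\cdot D'=-K\cdot\beta>0$, the curve $Q'$ meets $D'$ and is not contained in $R$. Thus $Q'$ has multiplicity $1$ in $g^*Q$, and $Q'\to Q$ has degree $n$. This is a map between curves of genus $1$, so it is \'etale.

Two distinct points of $Q'$ have distinct images in $X'$. Otherwise they would lie on a connected fiber of $\rho$, which is a union of components of $B$ other than $Q'$, and the dual graph would have a cycle. Hence each point of $Q$ has $n$ distinct preimages in $X'$, and $\nu$ is \'etale over a neighborhood of $Q$. By purity, the branch locus of $\nu$ is empty or a curve. Since every curve on $X_0$ meets $Q$, it is empty. But $X_0$ is simply connected, so $n=1$.
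\end{proof}

\subsection{The splitting type of the general curve}

The next proof begins with the standard Grauert--M\"ulich argument; compare \cite[Ch.~II, \S2]{OSS}.

\begin{prop}\label{GM}
Let $-K\cdot\beta\geq3$, and let $D$ be a general member of a component of ${\mathcal R}(X_0,\beta)$. If $\gamma_D\geq2$, then $\gamma_D=G_A\cdot\beta$ for some $A\in\cA$.
\end{prop}

\begin{proof}
Shrink $T$ so that $f^*V\cong\OO(-a)\oplus\OO(-b)$ for all $f\in T$, where $b-a=\gamma_D$. The summands $\OO(-a)$ form a line subbundle ${\mathcal S}\subset e^*V$, which defines a lift $\tilde e:U\to{\bf P}(V)$ of $e$. The differential of $\tilde e$ along the fibers of $e$ is a map
$$T_{U/X_0}\to{\mathcal H}om({\mathcal S},e^*V/{\mathcal S}).$$
On $\{f\}\times\pr1$ the target is $\OO(-\gamma_D)$. The source is an extension of $T_{\pr1}$ by the kernel of $H^0(f^*T_{X_0})\otimes\OO\to f^*T_{X_0}$. Because $f$ is free, this kernel is a sum of copies of $\OO(-1)$. As $\gamma_D\geq2$, the differential is zero.

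By Proposition \ref{connected}, $\tilde e$ is therefore constant on the general fiber of $e$. It descends to a rational section of ${\bf P}(V)$, that is, to a saturated subsheaf $\OO_{X_0}(-A)\subset V$. This is a subbundle outside a finite set, and a general $f\in T$ avoids that set because $e$ is smooth. Hence $A\cdot\beta=a$ and $G_A\cdot\beta=\gamma_D$.

The class $\beta$ is nef, and both $-G_A$ and $K-G_A$ meet it negatively. So neither is effective, and $A\in\cA$ by Lemma \ref{mukai}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $D\subset Y$ be the proper transform of $C$. In case (b), Lemma \ref{cubiclem} gives $\sum m_i-3d<0$, and Theorem \ref{thm1}(c) applies.

Consider case (a). By Theorem \ref{thm1} we have $\gamma_C\geq\gamma^*$, and we may assume that $\gamma_C\geq2$ and $d^*\geq4$. By Lemma \ref{best} it is enough to find $A\in\cA$ with $\gamma_C\leq G_A\cdot D$.

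Put $\beta=dL-\sum_{m_i\geq3}m_iE_i$, so that $-K\cdot\beta\geq3$. Take $C$ generic in its component, and let the points with $m_i\in\{1,2\}$ vary while the others stay fixed. A curve has a one-dimensional set of simple points and finitely many double points. So each varying point adds $m_i$ parameters to the $3d-1-\sum m_i$ given by \eqref{dim}, and $C$ is a generic member of a family of dimension $-K\cdot\beta-1$. After replacing the varying points by generic points not on $C$, we may thus regard $C$ as a general member of a component of ${\mathcal R}(Y,\beta)$.

By Lemma \ref{special} and Proposition \ref{GM}, $\gamma_C\leq G_A\cdot\beta$ for some $A\in\cA$. Since $A\cdot E_i\geq0$ for all $i$, we have $G_A\cdot\beta\leq G_A\cdot D$.
\end{proof}

\begin{example}
For the exceptional curve of type $(40,15^3,13^5,9)$, where exponents denote repetition, the bounds of \cite[\S3.1]{GHI} give $15\leq a_C\leq19$, and a computer calculation reported there indicates $a_C=19$. The reduction runs
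\begin{gather*}
(40,15^3,13^5,9)\to(32,13^2,11^3,9^4)\to(24,9^5,7^3,5)\to(16,7^2,5^6,3)\\
\to(12,5^4,3^5)\to(8,3^7,1^2)\to(4,3,1^8).
\end{gather*}
So $\gamma^*=2$, and indeed $a_C=19$.
\end{example}

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\section{Application to exceptional curves}\label{appls}

In this section we work on $Y$, in any characteristic. We first reconcile our two descriptions of $\cA$.

\begin{lem}\label{samedef}
A class $A$ is a splitting class on $Y$ if and only if it satisfies \eqref{cond} and its linear syzygy does not vanish along a curve.
\end{lem}

\begin{proof}
For a splitting class only $h^1(A)=0$ needs proof. Since $h^1(V(A))=0$, the Euler sequence gives $3h^1(A)\leq h^1(A+L)$. Restriction to a general line gives $h^1(A+L)\leq h^1(A)$. So $h^1(A)=0$.

Conversely, the hypotheses say that $h^0(V(A))=1$ and that the section has finitely many zeros. Thus $\deg A\geq1$ and $c(A)\geq0$. Also $h^2(V(A))=h^0(V(K+L-A))=0$. Now \eqref{chiV} reads $1-h^1(V(A))=c(A)+1$. Hence $h^1(V(A))=c(A)=0$, and $A$ is a splitting class.
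\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) For $A\in\cA$, the bundle $V|_E$ has a subbundle of degree $-A\cdot E$. So $a_E\leq A\cdot E$, and by \eqref{ext} equality holds if $G_A\cdot E\geq0$.

The $\Gamma$-orbit of $E$ consists of classes of exceptional curves. Let $wE=dL-\sum m_iE_i$ be one of least degree, with $m_1\geq\cdots\geq m_r$. It is dominant. We claim that $2m_1\geq d$. This is clear if $d=0$. If $d>0$, then all $m_i\geq0$, $\sum m_i=3d-1$ and $\sum m_i^2=d^2+1$. If we had $2m_1<d$, Lemma \ref{noether} with $M=d/2$ would give $d^2+1\leq d^2$. So the claim holds, and $A=w^{-1}*(L-E_1)$ has $G_A\cdot E=2m_1-d\geq0$.

(b) Take $E=2L-E_1-\cdots-E_5$, which has splitting type $(1,1)$, and
$$A=11L-6E_1-4(E_2+\cdots+E_5)-2E_6-(E_7+\cdots+E_{13}).$$
Then $A\cdot E=0$ and $-K\cdot A=2$. Disregard the seven simple points for the moment, and apply the quadratic transformations with indices $(1,2,3)$ and then $(1,4,5)$:
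$$\begin{array}{lllr}
\text{class}&\text{type at six points}&\text{transformed type}&h^0\\
A&(11,6,4,4,4,4,2)&(5,0,1,1,1,1,2)&14\\
A-L+E_1&(10,5,4,4,4,4,2)&(4,-1,1,1,1,1,2)&8\\
A-E_1&(11,7,4,4,4,4,2)&(3,-1,0,0,0,0,2)&7
\end{array}$$
Each generic simple point lowers a positive $h^0$ by one. Hence $h^0(A)=7=\chi(A)$, $h^0(A-L+E_1)=1$ and $h^0(A-E_1)=0$. So $h^1(A)=0$, and \eqref{basic} twisted by $A$ gives ${\rm le}(A)=1$. Thus $A$ satisfies \eqref{cond}, although $A\cdot E<a_E$.
\end{proof}

\begin{rem}
The proof of (a) shows that $\Gamma$ carries each exceptional curve to an Ascenzi one, and by Lemma \ref{quintic} the gap is unchanged. For $r=9$ the only unbalanced Ascenzi exceptional type is $(4,3,1^8)$ \cite[Theorem 2(b)]{GHI}. Its class is congruent to $K+L$ modulo $2\Lambda$, and $\Gamma$ preserves this congruence. So for $r=9$ an unbalanced exceptional curve $E$ has gap $2$, and $E+K+L$ is divisible by $2$. Together with the converse proved in \cite[Theorem 3]{GHI}, this is the semi-adjoint formula of \cite[Conjecture 1]{GHI}.
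\end{rem}

\end{document}
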